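\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathfrak{R}}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Shortcuts with Few Crossings:\\
Tight Bounds for $(1+\eps)$-Spanners in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1+\eps)$-spanner of a set of $n$ points in the plane is a
straight-line graph on these points that preserves all distances up to
a factor $1+\eps$. When $\eps$ is small, some of its edges may have to
cross. We determine how much crossing is unavoidable.

Every point set has a $(1+\eps)$-spanner with $O(n/\eps)$ edges and
$O(n/\eps^{3})$ crossings, in which each edge is crossed
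$O(1/\eps^{5/2})$ times and the lengths of two crossing edges differ by
a factor $O(1/\eps^{3/2})$. All four bounds are tight. This closes
three gaps left open by Luu and T\'oth. In particular, the best stretch
that can be guaranteed with at most $c$ crossings per edge is
$1+\Theta(1/c^{2/5})$.
\end{abstract}

\section{Introduction}

Geometric spanners have been studied since the 1980s; the book by
Narasimhan and Smid~\cite{ns} gives an overview. One is given $n$
points and looks for a cheap graph on them whose distances are close to
the Euclidean ones. The best understood measure of cost is the number
of edges. The cone constructions of Yao~\cite{yao},
Clarkson~\cite{clarkson} and Keil~\cite{keil} achieve stretch $1+\eps$
in the plane with $O(n/\eps)$ edges, and Le and Solomon~\cite{ls}
proved that this cannot be improved.

A second measure is the number of crossings. Chew~\cite{chew} showed
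that stretch~$2$ is possible with no crossings at all, and
Xia~\cite{xia} lowered this to $1.998$. The corners of a square show
that a plane graph cannot in general get below~$\sqrt2$. To reach
stretch $1+\eps$, one must therefore either add vertices or accept
crossings. For the first option, Bhore et al.~\cite{bhore} recently
obtained a nearly optimal bound of $O(n/\eps^{3/2})$ edges.

The second option was studied by Eppstein and Khodabandeh~\cite{ek}.
They proved that for fixed $\eps$ the greedy spanner has $O(n)$
crossings, although a single edge can have unboundedly many. Luu and
T\'oth~\cite{lt} gave the first $(1+\eps)$-spanner in which the number
of crossings on each edge depends only on~$\eps$. It has
$\tilde O(1/\eps^3)$ crossings per edge and $\tilde O(n/\eps^4)$
crossings in total, and the lengths of crossing edges differ by a
factor $O(1/\eps^2)$. They also proved lower bounds for all three
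quantities, listed in Table~\ref{tab:bounds}, and posed the problem of
closing the gaps.\footnote{The bounds of~\cite{lt} are quoted from
memory and for comparison only. No proof below depends on them. The
notation $\tilde O$ hides factors polylogarithmic in~$1/\eps$.}

Our notion of a region comes from a different problem. Bae, de Berg, Cheong,
Gudmundsson and Levcopoulos~\cite{bae} asked how far $k$ chords, called
shortcuts, can reduce the diameter of a circle. They assign to each
shortcut its \emph{region}, the set of point pairs that it serves, and
in this way turn a question about paths into one about covering a space
of pairs. We do the same for spanners. The advantage of a cover is that
each shortcut can be replaced, independently of all others, by any
shortcut that serves the same pairs. We use this freedom to move the
shortcuts to positions where little can cross them.

Let $S$ be a set of $n$ points in the plane, and let $0<\eps\le1$. A
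\emph{shortcut} is a segment $ab$ between two distinct points of~$S$,
and $|ab|$ is its length. For a graph $G$ on $S$ whose edges are
shortcuts, $d_G(p,q)$ is the length of a shortest path from $p$ to~$q$.
We call $G$ a \emph{$(1+\eps)$-spanner} if $d_G(p,q)\le(1+\eps)|pq|$
for all $p,q\in S$. Two shortcuts \emph{cross} if their relative
interiors meet. A path cannot change edges at a crossing, and the
number of crossings is the number of crossing pairs of edges.

We prove the following.
\begin{itemize}
\item Every set $S$ has a $(1+\eps)$-spanner with $O(n/\eps)$ edges,
  $O(n/\eps^3)$ crossings in total, and $O(1/\eps^{5/2})$ crossings on
  each edge. The lengths of two crossing edges of this spanner differ
  by a factor $O(1/\eps^{3/2})$.
\item Each of these bounds is tight. For the length ratio this requires
  a new lower bound of $\Omega(1/\eps^{3/2})$.
\item The best stretch that can be guaranteed with at most $c$
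  crossings per edge is $1+\Theta(1/c^{2/5})$.
\end{itemize}

\begin{table}[hbt]
\centering
\begin{tabular}{l||cc|c}
 & lower bound~\cite{lt} & upper bound~\cite{lt} & this paper\\ \hline
crossings in total & $\Omega(n/\eps^3)$ & $\tilde O(n/\eps^4)$
  & $\Theta(n/\eps^3)$\\
crossings on one edge & $\Omega(1/\eps^{5/2})$ & $\tilde O(1/\eps^3)$
  & $\Theta(1/\eps^{5/2})$\\
length ratio of crossing edges & $\Omega(1/\eps)$ & $O(1/\eps^2)$
  & $\Theta(1/\eps^{3/2})$
\end{tabular}
\caption{Worst-case bounds for $(1+\eps)$-spanners when $n$ is large
compared to~$1/\eps$.}
\label{tab:bounds}
\end{table}

Several of our tools are known. The induction in Lemma~\ref{lem:cover}
is the usual one for spanners~\cite{ns}. Cones and boxes of aperture
about $\sqrt\eps$ were used by Le and Solomon~\cite{ls}, and by
T\'oth~\cite{toth} to prune Yao graphs. Edges with an empty region on
one side go back to Das and Joseph~\cite{dj}, and Lemma~\ref{lem:round}
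adapts the argument that Delaunay graphs of convex distance functions
are plane~\cite{cd}. The main new step is Lemma~\ref{lem:slide}, which
turns every shortcut that we need into a chord of an empty polygon with
long sides.

\section{The region and the core of a shortcut}

The \emph{detour} incurred by going from $p$ to $q$ via the shortcut
$ab$ is
\[
  \Delta(p,q;a,b):=|pa|+|ab|+|bq|-|pq|.
\]
The \emph{region} $\reg(ab)$ consists of all ordered pairs $(p,q)$ of
distinct points of $S$ for which $\Delta(p,q;a,b)$ or $\Delta(p,q;b,a)$
is at most $\frac\eps2|ab|$. The permitted detour is measured against
the length of the shortcut, not against the distance of the pair. For
this reason one shortcut per pair is enough.

\begin{lemma}\label{lem:cover}
If the regions of the edges of $G$ cover all ordered pairs of distinct
points of~$S$, then $G$ is a $(1+\eps)$-spanner.
\end{lemma}
\begin{proof}
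We use induction on $|pq|$, the case $p=q$ being trivial. Let $ab$ be
an edge with $\Delta(p,q;a,b)\le\frac\eps2|ab|$. Then
$|pa|+|bq|\le|pq|-(1-\frac\eps2)|ab|<|pq|$, so the inductive hypothesis
applies to $(p,a)$ and to $(b,q)$. Since $(1+\eps)(1-\frac\eps2)\ge1$,
we get
\[
 d_G(p,q)\le(1+\eps)\big(|pq|-(1-\tfrac\eps2)|ab|\big)+|ab|
 \le(1+\eps)|pq|. \qedhere
\]
\end{proof}

We will find the edge for a pair in two steps. The inequalities
$|pa|\le|pp'|+|p'a|$ and $|bq|\le|bq'|+|q'q|$ show that the two detours
add up.

\begin{observation}\label{obs:add}
$\Delta(p,q;a,b)\le\Delta(p,q;p',q')+\Delta(p',q';a,b)$.
\end{observation}

Until the end of Section~\ref{sec:count} we fix
\[
  k:=2\big\lceil 50/\sqrt\eps\,\big\rceil
  \qquad\text{and}\qquad
  \alpha:=\frac{\pi}{2k}\le\frac{\sqrt\eps}{60}.
\]
Choose $4k$ equally spaced directions, so that consecutive ones make an
angle~$\alpha$. We call them \emph{principal}, and we call a line
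principal if it has such a direction. After rotating the directions if
necessary, no principal line contains two points of~$S$.

Let $uv$ be a segment whose direction is not principal. We can write
$v-u=v_1+v_2$, where $v_1$ and $v_2$ point in consecutive principal
directions. The \emph{core} $\Pi(uv)$ is the closed parallelogram with
vertices $u$, $u+v_1$, $v$ and $u+v_2$. It contains the relative
interior of $uv$ in its interior, and it contains the core of every
subsegment of~$uv$.

A convex polygon is \emph{$\sigma$-round} if it has exactly $4k$ sides,
one in each principal direction when traversed counter-clockwise, and
each side has length at least~$\sigma>0$. It is \emph{empty} if its
interior contains no point of~$S$. A \emph{chord} of the polygon is a
shortcut with both endpoints on its boundary.

\begin{observation}\label{obs:core}
If $ab$ is a chord of an empty $\sigma$-round polygon $K$, then
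$\Pi(ab)\subseteq K$ and $\Pi(ab)\cap S=\{a,b\}$.
\end{observation}

To see this, note that no principal direction lies strictly between
those of $v_1$ and~$v_2$. Hence a half-plane that is bounded by a
principal line and contains $a$ and $b$ also contains $\Pi(ab)$. This
gives $\Pi(ab)\subseteq K$, so the interior of the core is empty. Each
side of the core lies on a principal line through $a$ or~$b$, and so it
contains no further point of~$S$.

In particular, such a chord has no point of $S$ in its relative
interior. If two of them cross, they therefore cross transversally. The
next lemma is the reason for considering round polygons.

\begin{lemma}\label{lem:round}
Let $ab$ be a chord of an empty $\sigma$-round polygon~$K$, and let
$a'b'$ be a shortcut with $\Pi(a'b')\cap S=\{a',b'\}$. If $a'b'$
crosses $ab$, then $|a'b'|\ge\sigma$.
\end{lemma}
\begin{proof}
We first claim that two points $u,v$ on distinct, non-adjacent sides of
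$K$ have distance at least~$\sigma$. Along one of the two boundary arcs
from $u$ to $v$ the direction turns by $m\alpha$, where $2\le m\le2k$.
Number the sides of this arc $0,\dots,m$. Side $\lfloor m/2\rfloor$
lies on the arc entirely, and its direction makes an angle of at most
$\lceil m/2\rceil\alpha\le\pi/2$ with each of the others. Projecting
the arc onto this direction proves the claim.

Assume now that $|a'b'|<\sigma$. By Observation~\ref{obs:core}, the
crossing lies in the interior of~$K$, while $a'$ and $b'$ do not. So
$a'b'\cap K$ is a segment $uv$ that joins two boundary points through
the interior. By the claim, $u$ and $v$ lie on two adjacent sides. Let
$w$ be their common vertex. Then $uv$ cuts the triangle $uwv$ off~$K$.
The segments $uw$ and $wv$ have consecutive principal directions, so
this triangle lies in $\Pi(uv)\subseteq\Pi(a'b')$.

The crossing is transversal, so $a$ and $b$ lie strictly on opposite
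sides of the line through $a'$ and~$b'$. One of them therefore lies in
the triangle, and it differs from $a'$ and~$b'$. This contradicts
$\Pi(a'b')\cap S=\{a',b'\}$.
\end{proof}

\section{Covering all pairs}

In this section we construct the spanner. We first reduce to pairs that
have an empty rectangle between them. We then stretch a round polygon
from inside this rectangle until it touches a point on either side, and
use the resulting chord as an edge.

\subsection{Basic pairs and their gaps}

A \emph{sector} of $p\in S$ is a closed cone with apex $p$ bounded by
two consecutive principal directions. Every other point $z\in S$ lies
in exactly one sector of~$p$. Let $\ell(p,z)$ be the distance from $p$
to the nearest point of $S\setminus\{p\}$ in that sector. The ordered
pair $(p,z)$ is \emph{basic} if $|pz|\le1.1\,\ell(p,z)$. We call $p$
its \emph{source} and $z$ its \emph{target}.

\begin{lemma}\label{lem:basic}
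For all distinct $p,q\in S$ there is a basic pair $(p,z)$ with
$\Delta(p,q;p,z)\le6\alpha^2|pz|$.
\end{lemma}
\begin{proof}
If $(p,q)$ is basic, take $z=q$. Otherwise let $z$ be a nearest point
in the sector of $p$ that contains~$q$, and put $\ell=|pz|$ and
$L=|pq|>1.1\,\ell$. The law of cosines gives
$|zq|^2\le(L-\ell)^2+L\ell\alpha^2$. Since $L/(L-\ell)\le11$, we have
\[
 |zq|\le L-\ell+\frac{L\ell\alpha^2}{2(L-\ell)}
 \le L-\ell+6\alpha^2\ell. \qedhere
\]
\end{proof}

A \emph{frame} is a Cartesian coordinate system, of either orientation,
with a fixed origin and with an $x$-axis of principal direction. There
are $8k$ frames. To each basic pair $(p,z)$ we assign three things.
\begin{itemize}
\item Its \emph{frame} is one in which $z-p$ has polar angle in
  $(0,\alpha/2]$. The sector of $p$ containing $z$ then consists of the
  polar angles in $[0,\alpha]$.
\item Its \emph{scale} $\lambda$ is the integer power of $1.01$ with
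  $\lambda\le\ell(p,z)<1.01\lambda$.
\item Its \emph{cell} is the cell containing $p$ in the grid of
  half-open rectangles of width $0.01\lambda$ and height
  $0.01\alpha\lambda$ in this frame.
\end{itemize}
A \emph{class} consists of all basic pairs with the same frame, scale
and cell. The source and the frame determine the sector, and hence the
scale and the cell. So each point is a source in at most $8k$ classes.

When working with one class, we use its frame, move the origin to its
lowest source, and choose the unit of length such that $\lambda=1$. We
refer to these as the \emph{coordinates of the class}. With
$h:=0.6\,\alpha$, the \emph{slab} of the class is the set
$0\le y\le h$, and its \emph{gap} is the rectangle
$R:=[0.7,0.9]\times[0,h]$.

\begin{lemma}\label{lem:gap}
The gap contains no point of~$S$. All sources and targets of the class
lie in the slab, the sources with $|x|\le0.01$ and the targets with
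$0.98\le x\le1.13$.
\end{lemma}
\begin{proof}
Every point of $R$ has polar angle in $[0,\alpha]$ and distance less
than~$1$ from the origin. The origin is a source, so this part of its
sector contains no other point of~$S$.

The sources lie in one cell, so they satisfy $|x|\le0.01$ and
$0\le y\le0.01\alpha$. For a pair $(p,z)$ of the class, the vector
$z-p$ has length in $[1,1.111]$ and polar angle in $(0,\alpha/2]$. Its
$x$-coordinate thus lies in $[0.99,1.111]$, and its $y$-coordinate in
$(0,0.56\alpha]$.
\end{proof}

Note that the lower side of the gap may pass arbitrarily close to
points of~$S$. The construction below never extends beyond the slab, so
this does no harm.

\subsection{Sliding a polygon out of the gap}

We continue in the coordinates of a class. The \emph{excess} of a move
from $u$ to $v$ is
\[
 \ex(u,v):=|uv|-\big(x(v)-x(u)\big)\ge0 .
\]
It satisfies the triangle inequality. Since $|pz|\ge x(z)-x(p)$, we
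also have
\begin{equation}\label{eq:ex}
 \Delta(p,z;a,b)\le\ex(p,a)+\ex(a,b)+\ex(b,z).
\end{equation}
The points that can be reached from $u$ with a given excess are bounded
by a parabola. We need a polygonal version of this parabola. Let
$\delta:=5\alpha^2$ and $M:=\{\cot(j\alpha):1\le j\le k\}$, and define
\[
 f(t):=\max_{m\in M}\Big(m|t|-\frac{\delta m^2}{2}\Big).
\]
The function $f$ is convex, and the curve $x=f(y)$ consists of pieces
of principal lines. Since $0\in M$, and since each term is at most
$t^2/(2\delta)$, we have
\begin{equation}\label{eq:f}
 0\le f(t)\le\frac{t^2}{10\alpha^2},
 \qquad\text{and so}\qquad
 f(t)\le0.036\quad\text{for }|t|\le h.
\end{equation}

\begin{lemma}\label{lem:parabola}
If $|t|\le h$ and $X\ge f(t)$, then $\sqrt{X^2+t^2}\le X+15\alpha^2$.
\end{lemma}
\begin{proof}
This is clear for $|t|\le\delta$. Otherwise $r:=|t|/\delta$ satisfies
$1<r\le0.12/\alpha<\cot\alpha$. Let $m=\cot(j\alpha)$ be the largest
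element of $M$ with $m\le r$. Then $j\ge2$. Moreover $m\ge1$, because
$k$ is even and so $1=\cot(\pi/4)\in M$. It follows that
\[
 r<\cot((j-1)\alpha)\le\cot(j\alpha/2)=m+\sqrt{1+m^2}\le3m .
\]
Hence $X\ge m|t|-\delta mr/2=m|t|/2\ge t^2/(6\delta)$, and so
$X^2+t^2\le(X+3\delta)^2$.
\end{proof}

\begin{lemma}\label{lem:slide}
For every source $p$ and every target $z$ of a class there is a
shortcut $ab$ with the following properties, in the coordinates of the
class.
\begin{enumerate}[(i)]
\item The points $a$ and $b$ lie in the slab, with $-0.02\le x(a)<0.7$
  and $0.9<x(b)\le1.14$. In particular, $0.2\le|ab|\le1.2$.
\item $\ex(p,a)+\ex(a,b)+\ex(b,z)\le41\alpha^2$.
\item The shortcut $ab$ is a chord of an empty $\alpha^3$-round
  polygon.
\item If a shortcut of length $s$ crosses $ab$, then the crossing has
  distance at most $3\alpha^2+65s^2/\alpha^2$ from $a$ or from~$b$.
\end{enumerate}
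\end{lemma}
\begin{proof}
Put $\rho:=\alpha^2$. Let $D$ be the regular $4k$-gon centered at the
origin with inradius $\rho$ and with sides in the principal directions.
Its sides have length $2\rho\tan(\alpha/2)\ge\alpha^3$. It contains the
disk of radius~$\rho$ about the origin, and it lies in the square
$[-\rho,\rho]^2$.

Let $y_p$ and $y_z$ be the numbers in $[\rho,h-\rho]$ closest to $y(p)$
and $y(z)$. For $\xi\le0.75$ and $\xi'\ge0.85$ we define
\[
 K_0:=\big\{(x,y):\ \rho\le y\le h-\rho,\ \
 \xi+f(y-y_p)\le x\le\xi'-f(y-y_z)\big\},
\]
and we let $K$ be the Minkowski sum $K_0+D$. By~\eqref{eq:f}, every
horizontal section of $K_0$ at a height in $[\rho,h-\rho]$ contains the
interval $[0.79,0.81]$. The set $K_0$ is a convex polygon whose sides
have principal directions, so $K$ is $\alpha^3$-round. The polygon $K$
lies in the slab and spans its full height. Changing $\xi$ translates
the left boundary of $K$ horizontally and does not affect its right
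boundary, and the reverse holds for~$\xi'$.

We start with $\xi=0.75$ and $\xi'=0.85$. Then $K\subseteq R$, so $K$
contains no point of~$S$. We decrease $\xi$ until the left boundary of
$K$ first touches a point $a\in S$. This happens at the latest when
$\xi=x(p)$, for then $(x(p),y_p)\in K_0$ and so $p\in K$. Next we
increase $\xi'$ until the right boundary first touches a point
$b\in S$, which happens at the latest when $\xi'=x(z)$. From now on
$\xi$, $\xi'$, $K_0$ and $K$ have their final values. The polygon $K$
is empty and $ab$ is a chord of it, which proves~(iii).

The points $a$ and $b$ lie in the slab but not in~$R$, so $x(a)<0.7$
and $x(b)>0.9$. We also have
\begin{equation}\label{eq:xi}
 x(p)\le\xi\le x(a)+\rho
 \qquad\text{and}\qquad
 x(b)-\rho\le\xi'\le x(z).
\end{equation}
Together with Lemma~\ref{lem:gap} this gives~(i).

For~(ii), write $a=a_0+d$ with $a_0\in K_0$ and $d\in D$, and put
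$p_0=(x(p),y_p)$. By~\eqref{eq:xi} we have
$x(a_0)-x(p)\ge f(y(a_0)-y_p)$, so Lemma~\ref{lem:parabola} gives
$\ex(p_0,a_0)\le15\alpha^2$. Furthermore $\ex(p,p_0)\le\rho$ and
$\ex(a_0,a)\le2|d|\le4\rho$. Thus $\ex(p,a)\le20\alpha^2$, and
symmetrically $\ex(b,z)\le20\alpha^2$. Finally,
$\ex(a,b)\le h^2/(2\cdot0.2)\le\alpha^2$.

It remains to prove~(iv). By~(i), the segment $ab$ has a slope $m$ with
$|m|\le3\alpha\le0.05$. Let $w$ be the crossing, and let
\[
 t:=\min\{x(w)-x(a),\ x(b)-x(w)\}\le1 .
\]
The distance from $w$ to the nearer endpoint of $ab$ is at most
$1.01\,t$, so we are done if $t<2\alpha^2$. Assume that
$t\ge2\alpha^2$. Then no collinear shortcut needs to be considered: one
that crosses $ab$ must contain all of $ab$ by
Observation~\ref{obs:core}, so it has $s\ge0.2$ and (iv) holds
trivially. By~\eqref{eq:xi}, both $x(w)-\xi$ and $\xi'-x(w)$ are at
least~$t/2$.

Consider the vertical line through~$w$. If $x(w)\le0.8$, then the
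constraint $x\le\xi'-f(y-y_z)$ is satisfied on this line.
By~\eqref{eq:f}, the line then meets $K_0$ at all heights
$y\in[\rho,h-\rho]$ with $|y-y_p|\le\alpha\sqrt{5t}$. If $x(w)>0.8$,
the same holds with $y_z$ in place of~$y_p$. In both cases the line
meets $K$ in a segment of length at least
\[
 \min\{\alpha\sqrt{5t},\ h-2\rho\}\ge\alpha\sqrt t/2 .
\]
This segment contains~$w$. Hence $K$ contains a point $w'$ vertically
above or below $w$ at distance $g:=\alpha\sqrt t/4$. Since $g\le t$,
the points $w\pm g\,(1,m)$ lie on~$ab$. Together with $w'$ they span a
triangle in~$K$. As $|m|\le0.05$, the interior of this triangle
contains all points that are within distance $g/2$ of $w$ and strictly
on the same side of $ab$ as~$w'$. The crossing shortcut has an endpoint
on that side, and $K$ is empty. Therefore
$s\ge g/2=\alpha\sqrt t/8$, that is, $t\le64s^2/\alpha^2$.
\end{proof}

\subsection{The spanner}

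We divide the slab of each class into $k$ horizontal \emph{lanes} of
height $h/k\le\alpha^2$. In each lane we mark a rightmost source of the
class and a leftmost target of the class, if there is one. For every
marked source and every marked target of the same class, we add the
shortcut of Lemma~\ref{lem:slide} to the graph~$G$. The \emph{scale} of
this edge is the scale of the class. If an edge arises more than once,
we fix one of its occurrences.

\begin{lemma}\label{lem:spanner}
The graph $G$ is a $(1+\eps)$-spanner with at most $8k^2n$ edges. Each
class contributes at most $k^2$ of them.
\end{lemma}
\begin{proof}
A class has at most $k$ marked sources and $k$ marked targets. Each
point is a source in at most $8k$ classes, and gives rise to at most
$k$ edges in each of them. This proves both counts.

Let $p,q\in S$ be distinct, and let $(p,z)$ be the basic pair of
Lemma~\ref{lem:basic}. We use the coordinates of its class, in which
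$\Delta(p,q;p,z)\le7\alpha^2$. Let $p'$ be the marked source in the
lane of~$p$, and $z'$ the marked target in the lane of~$z$. Since
$x(p)\le x(p')$ and $x(z')\le x(z)$, both $\ex(p,p')$ and $\ex(z',z)$
are at most~$\alpha^2$. For the edge $ab$ added for $p'$ and $z'$,
Lemma~\ref{lem:slide}(ii) and~\eqref{eq:ex} give
$\Delta(p,z;a,b)\le43\alpha^2$. By Observation~\ref{obs:add} and
$|ab|\ge0.2$,
\[
 \Delta(p,q;a,b)\le50\alpha^2\le250\alpha^2|ab|\le\tfrac\eps2|ab| .
\]
So $(p,q)\in\reg(ab)$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{Counting the crossings}\label{sec:count}

We return to the original unit of length. An edge of scale $\lambda$
has length between $0.2\lambda$ and $1.2\lambda$, and it is a chord of
an empty $\alpha^3\lambda$-round polygon. Observation~\ref{obs:core}
applies to every edge of~$G$, so Lemma~\ref{lem:round} has the
following consequence.

\begin{corollary}\label{cor:ratio}
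If an edge $e'$ of $G$ crosses an edge $e$ of scale $\lambda$, then
$|e'|\ge\alpha^3\lambda\ge\alpha^3|e|/1.2$.
\end{corollary}

The scales of two crossing edges thus differ by a factor at most
$1.2/\alpha^3$. Since scales are powers of $1.01$, only $O(\log k)$
scales occur among the edges that cross a given edge. We bound their
contributions one scale at a time.

\begin{lemma}\label{lem:density}
A disk of radius $r\le\mu$ meets $O(k^3+k^4r/\mu)$ edges of
scale~$\mu$.
\end{lemma}
\begin{proof}
Fix one of the $8k$ frames. By Lemma~\ref{lem:slide}(i), the edges of a
class of scale $\mu$ stay within horizontal distance $1.14\mu$ and
vertical distance $\alpha\mu$ of its lowest source. If one of them
meets the disk, then this source lies in a fixed rectangle of width
$5\mu$ and height $2\alpha\mu+2r$. The rectangle meets
$O(1+r/(\alpha\mu))=O(1+kr/\mu)$ cells. Each cell corresponds to at
most one class, and each class has at most $k^2$ edges.
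\end{proof}

\subsection{Crossings with longer edges}

\begin{lemma}\label{lem:long}
An edge of scale $\lambda$ is crossed by $O(k^4)$ edges of scale at
least~$\lambda$.
\end{lemma}
\begin{proof}
The edge lies in a disk of radius~$\lambda$. By
Corollary~\ref{cor:ratio} and Lemma~\ref{lem:density}, the number of
crossings is
\[
 \sum_{\lambda\le\mu\le1.2\lambda/\alpha^3}O(k^3+k^4\lambda/\mu)
 =O(k^3\log k+k^4)=O(k^4),
\]
where $\mu$ ranges over the powers of $1.01$.
\end{proof}

\subsection{Crossings with shorter edges}

Here the count is larger by a factor~$k$. The point is that very short
edges can cross only near the endpoints.

\begin{lemma}\label{lem:short}
An edge $e$ of scale $\lambda$ is crossed by $O(k^5)$ edges of scale
less than~$\lambda$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:ratio}, we only need to consider scales $\mu$
with $\alpha^3\lambda/1.2\le\mu<\lambda$. By
Lemma~\ref{lem:slide}(iv), the edges of scale $\mu$ cross $e$ within
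two pieces of $e$ of length
\[
 L_\mu=O\Big(\min\Big\{\lambda,\
 \alpha^2\lambda+\frac{\mu^2}{\alpha^2\lambda}\Big\}\Big).
\]
These pieces can be covered by $O(1+L_\mu/\mu)$ disks of radius~$\mu$.
By Lemma~\ref{lem:density}, each disk meets $O(k^4)$ edges of
scale~$\mu$. Splitting the sum at $\mu=\alpha\lambda$, we find
\[
 \sum_\mu\Big(1+\frac{L_\mu}{\mu}\Big)
 =O\bigg(\log k+\sum_{\mu\ge\alpha\lambda}\frac\lambda\mu
 +\sum_{\alpha^3\lambda/1.2\le\mu<\alpha\lambda}
 \Big(\frac{\alpha^2\lambda}{\mu}+\frac{\mu}{\alpha^2\lambda}\Big)\bigg).
\]
Each of the three geometric series has largest term $O(1/\alpha)$, so
the total is $O(k)$.
\end{proof}

Now charge each crossing to an edge whose scale is not larger than that
of the other edge. By Lemmas~\ref{lem:spanner} and~\ref{lem:long},
there are $O(k^6n)$ crossings. Since $k=\Theta(1/\sqrt\eps)$, we have
proved the upper bounds.

\begin{theorem}\label{thm:upper}
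For every $0<\eps\le1$, every set of $n$ points in the plane has a
$(1+\eps)$-spanner with $O(n/\eps)$ edges and $O(n/\eps^3)$ crossings,
in which each edge has $O(1/\eps^{5/2})$ crossings and the lengths of
any two crossing edges differ by a factor $O(1/\eps^{3/2})$.
\end{theorem}

\section{Matching lower bounds}

In this section $0<\eps\le1/100$. We call a shortcut $uv$ \emph{forced}
if $|uw|+|wv|>(1+\eps)|uv|$ for every other point $w\in S$. Every
$(1+\eps)$-spanner contains every forced shortcut. Both constructions
can be padded with points placed very far away, since such points lie
on none of the paths that we consider.

\subsection{A ladder}

The bounds on the number of edges~\cite{ls} and on the number of
crossings~\cite{lt} are known, and two parallel rows of points are a
standard example. We include a proof that covers all values of~$n$.

\begin{lemma}\label{lem:ladder}
Let $n\ge6$. There is a set of $n$ points on which every
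$(1+\eps)$-spanner has $\Omega(\min\{n^2,n/\eps\})$ edges and
$\Omega(\min\{n^4,n/\eps^3\})$ crossings. There is also a set of $n$
points on which every $(1+\eps)$-spanner has an edge with
$\Omega(\min\{n^2,n/\eps,1/\eps^{5/2}\})$ crossings.
\end{lemma}
\begin{proof}
For $m\ge2$, take the $2m$ points $(3\eps i,\pm\frac12)$ with
$0\le i<m$, together with $p=(-1,0)$ and $q=(3\eps(m-1)+1,0)$. A
\emph{rung} is a shortcut $uv$ between the two rows with
$|x(u)-x(v)|\le\frac12$. It has length less than~$1.2$.

We claim that every rung is forced. A path via $p$ or $q$ has length at
least~$2$. By symmetry, it remains to consider a point $w\ne u$ in the
row of~$u$. The distance to $v$ is a convex function on this row, and
its derivative at $u$ has absolute value at most $1/\sqrt5<1/2$.
Therefore
\[
 |uw|+|wv|\ge|uv|+|uw|/2\ge|uv|+1.5\eps>(1+\eps)|uv| .
\]

Let $b=\min\{m,\lfloor1/(6\eps)\rfloor\}\ge2$, and form
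$\lfloor m/b\rfloor$ disjoint blocks of $b$ consecutive indices. Each
block spans $b^2$ rungs, with $\binom b2^2$ crossings among them. So
there are $\Omega(mb)$ rungs and $\Omega(mb^3)$ crossings. Choosing
$m=\lfloor n/2\rfloor-1$ gives the first statement.

For the second statement, choose
$m=\min\{\lfloor n/2\rfloor-1,\lfloor\eps^{-3/2}/10\rfloor\}$. Then
$L:=|pq|\le2+0.3/\sqrt\eps\le0.5/\sqrt\eps$. For a point $w$ in either
row,
\[
 (|pw|+|wq|)^2\ge L^2+1>L^2+3\eps L^2\ge(1+\eps)^2L^2 .
\]
So $pq$ is forced, and it crosses all $\Omega(mb)$ rungs.
\end{proof}

\subsection{An arc of a circle}

For the length ratio we do not force a particular long edge. We force
some long edge to start on a circular arc, and we cover each of its
possible starting points by a forced short edge.

\begin{lemma}\label{lem:arc}
There is a set of at most $1/\sqrt\eps$ points on which every
$(1+\eps)$-spanner has two crossing edges whose lengths differ by a
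factor at least $0.06/\eps^{3/2}$.
\end{lemma}
\begin{proof}
Let $\phi=3\sqrt\eps\le0.3$ and $m=\lfloor\pi/(3\phi)\rfloor$. We take
the points $p_i=(\sin i\phi,-\cos i\phi)$ on the unit circle, for
$|i|\le m$, and the point $q=(0,L)$ with $L=0.4/\eps-1$. These are
$2m+2\le0.7/\sqrt\eps+2\le1/\sqrt\eps$ points.

For $|i|<m$, the shortcut $p_{i-1}p_{i+1}$ has length $2\sin\phi$. Any
two points of the set have distance at least $2\sin(\phi/2)$, and
\[
 \frac{4\sin(\phi/2)}{2\sin\phi}=\frac1{\cos(\phi/2)}
 \ge1+\frac{\phi^2}8>1+\eps .
\]
So this shortcut is forced.

Consider now a path from $p_0$ to $q$ of length at most
$(1+\eps)|p_0q|=L+1.4$, and let $p_iq$ be its last edge. We have
$\pi/3-0.3<m\phi\le\pi/3$, so $\tau:=\sin(m\phi/2)$ lies in
$[0.36,0.5]$. If $|i|=m$, then the path has length at least
\[
 2\tau+L+\cos(m\phi)=L+1+2\tau(1-\tau)>L+1.4 ,
\]
a contradiction. Hence $|i|<m$.

The segment $p_iq$ meets the $x$-axis inside the unit disk, so it
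leaves the disk through the upper semicircle. The points $p_i$ and the
exit point therefore separate $p_{i-1}$ from $p_{i+1}$ on the circle,
and $p_iq$ crosses the forced shortcut $p_{i-1}p_{i+1}$. The ratio of
their lengths is at least $L/(2\phi)\ge0.06/\eps^{3/2}$.
\end{proof}

A graph on $n$ points has fewer than $n^2$ edges, and no edge has more
crossings than there are edges. With these trivial bounds,
Theorem~\ref{thm:upper} and Lemmas~\ref{lem:ladder} and~\ref{lem:arc}
determine all three quantities.

\begin{theorem}\label{thm:tight}
Let $0<\eps\le1/100$ and $n\ge6$. In the worst case over all sets of
$n$ points in the plane, the smallest value attainable by a
$(1+\eps)$-spanner is
\begin{enumerate}[(i)]
\item $\Theta(\min\{n^4,\ n/\eps^3\})$ for the total number of
  crossings;
\item $\Theta(\min\{n^2,\ n/\eps,\ 1/\eps^{5/2}\})$ for the largest
  number of crossings on one edge;
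\item $\Theta(1/\eps^{3/2})$ for the largest length ratio of two
  crossing edges, provided that $n\ge1/\sqrt\eps$.
\end{enumerate}
A single spanner attains all three upper bounds.
\end{theorem}

Solving (ii) for $\eps$ gives the trade-off between stretch and
crossings per edge.

\begin{corollary}
As $c\to\infty$, the smallest stretch that can be achieved on every
finite point set in the plane by a graph with at most $c$ crossings per
edge is $1+\Theta(1/c^{2/5})$.
\end{corollary}

\section{Conclusions}

We have determined, up to constant factors, how many crossings a
$(1+\eps)$-spanner needs in total and on one edge, and how different
the lengths of crossing edges must be. The same spanner also has the
optimal number of edges. Our construction does not bound the degree,
and we do not know whether degree $O(1/\eps)$ is compatible with the
bounds of Theorem~\ref{thm:upper}.

We have not considered the total length of the edges either. Deleting
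edges preserves all our crossing bounds, so it is natural to prune $G$
greedily. Does this give a spanner whose weight has the optimal
dependence on~$\eps$?

Finally, our bounds concern the worst case, while many point sets need
far fewer crossings. Lemma~\ref{lem:cover} offers a sufficient
condition for being a spanner that has the form of a set cover problem.
Can it be used to approximate the smallest number of crossings for a
given point set, perhaps with stretch $1+O(\eps)$ in place of $1+\eps$?

\end{document}
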